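\documentclass[11pt]{article}

\usepackage{amssymb, amsmath, amsthm}
\usepackage[left=1in,top=1in,right=1in]{geometry}


\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\def\out{\mbox{\rm out}}

\title{Immersions in graphs with chromatic number\\ close to the maximum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A \emph{weak immersion} of $K_k$ consists of $k$ vertices and a family of edge-disjoint paths, one joining each pair of them. The immersion analogue of Hadwiger's conjecture, which goes back to Lescure and Meyniel, asserts that every graph of chromatic number $k$ contains such a configuration. We prove this for every $k$ and every graph of maximum degree at most $(1+c)(k-1)$, where $c>0$ is an absolute constant. The conclusion is exact, and there is no restriction on the number of vertices or on the independence number. The corresponding statements for minors and for subdivisions are false. The conjecture itself remains open.
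\end{abstract}

\section{Introduction}

A graph of chromatic number $k$ need not contain the complete graph $K_k$, and some of the best known conjectures on graph coloring propose a weaker sense in which it must. Haj\'os suggested subdivisions, and Catlin \cite{Cat} showed that this fails for $k\geq 7$. Hadwiger suggested minors, and counterexamples were recently constructed by OpenAI \cite{OAI}. The third classical containment relation is immersion.

A graph $G$ contains a \emph{weak immersion} of $K_k$ if it has $k$ distinct \emph{branch vertices} and $\binom{k}{2}$ pairwise edge-disjoint paths, one between each pair of branch vertices. The immersion is \emph{strong} if no path has a branch vertex in its interior. Lescure and Meyniel \cite{LM} conjectured in 1989 that chromatic number $k$ forces a strong immersion of $K_k$. We consider the weak form of their conjecture, which was posed independently by Abu-Khzam and Langston.

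\begin{conjecture}[\cite{LM,AKL}]\label{c1}
If $\chi(G)\geq k$, then $G$ contains a weak immersion of $K_k$.
\end{conjecture}

The conjecture is known for $k\leq 7$ \cite{LM,DKMO}. For general $k$, Gauthier, Le, and Wollan \cite{GLW} obtained the conclusion under the assumption $\chi(G)\geq 3.54k+4$. Exact results for large $k$ have mostly concerned very dense graphs. Fox, Pach, and Suk \cite{FPS} proved the conjecture for large $k$ when $G$ has at most $(1.64-\varepsilon)k$ vertices. They applied this to Albertson's conjecture on crossing numbers, a proof of which has since been given by Sadhu \cite{Sa}. Dahlke \cite{Da} settled the case of independence number two, and Deng and Wu \cite{DW} extended his theorem to strong immersions. In these cases, a graph of chromatic number $k$ has at most $2k$ vertices.

Our main result replaces the bound on the number of vertices by a bound on the degrees.

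\begin{theorem}\label{main}
There is an absolute constant $c>0$ such that, for every $k$, every graph with chromatic number at least $k$ and maximum degree at most $(1+c)(k-1)$ contains a weak immersion of $K_k$.
\end{theorem}

If the maximum degree $\Delta$ is at most $k$ and $k$ is large, then the theorems of Brooks \cite{Br} and Reed \cite{R99} give $K_k$ as a subgraph. This is no longer true for $\Delta=k+1$, as the join of $K_{k-3}$ and a $5$-cycle shows. Once $\Delta$ reaches about $k+\sqrt{k}$, deciding whether $\chi(G)\geq k$ is NP-hard \cite{EHK}, so no simple description of the graphs in Theorem \ref{main} can be expected. Nor does the theorem follow from the degrees alone: for infinitely many $k$ there are $(k-1)$-regular graphs with no weak immersion of $K_k$ (see \cite{DDF}).

Theorem \ref{main} separates immersions from minors and subdivisions. Take any counterexample to Hadwiger's or Haj\'os' conjecture, and join it to a clique on $m$ vertices. The chromatic number increases by $m$, while the order of the largest clique minor or clique subdivision increases by at most $m$. Thus we again have a counterexample, and $\Delta/\chi\to 1$ as $m\to\infty$.

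We do not settle Conjecture \ref{c1} in general. The constant $c$ given by our proof is very small, so Theorem \ref{main} does not contain the result of \cite{FPS}, and the immersions we construct need not be strong.

The proof shows that, in this range of degrees, the immersion can always be found with its branch vertices inside one almost-clique. If every almost-clique has a $(k-1)$-coloring in which no color class sends too many edges to the rest of the graph, then these colorings can be combined into a coloring of the whole graph. If some almost-clique has no such coloring, then it contains a subset in which every vertex that lacks degree has twice as many edges going outside as it lacks. Those edges can be routed back to the almost-clique to complete an immersion.

\smallskip

\noindent\textbf{Organization.} In Section~\ref{sec2}, we construct the immersion and deduce Theorem~\ref{main} from a coloring statement, Lemma~\ref{lem:color}. The construction builds on the method of Fox, Pach, and Suk \cite{FPS}, who combined Gallai's decomposition of critical graphs with an edge-coloring of an auxiliary multigraph on the non-branch vertices. We apply Gallai's theorem to a restricted kind of coloring, and we use a multiflow theorem to make up for the edges that this costs. Lemma~\ref{lem:color} is proved in Section~\ref{sec3}.

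\section{Weak immersion}\label{sec2}

Throughout the paper, $q=k-1$. Graphs are finite and simple unless they are called multigraphs. For a set $X$ of vertices, $d_X(v)$ and $\out_X(v)$ denote the numbers of neighbors of $v$ inside and outside $X$, respectively.

Gallai \cite{Ga} proved that a $k$-critical graph with connected complement has at least $2k-1$ vertices. We need the following extension, for which we refer to Seb\H{o} \cite{Se}.

\begin{lemma}[\cite{Ga,Se}]\label{lemGa}
Let $\mathcal F$ be a family of subsets of a finite nonempty set $V$ which contains all singletons and is closed under taking subsets. For $X\subseteq V$, let $\kappa(X)$ be the least number of members of $\mathcal F$ that partition $X$. Suppose that the two-element members of $\mathcal F$ form a connected graph on $V$, and that $\kappa(V\setminus\{v\})<\kappa(V)$ for every $v\in V$. Then $|V|\geq 2\kappa(V)-1$.
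\end{lemma}

We also use the theorem of Lov\'asz and Cherkassky on packing paths.

\begin{lemma}[\cite{Lo,Ch}]\label{lemLC}
Let $N$ be a multigraph with a set of at least two terminals, in which every other vertex has even degree. Then $N$ has a family of edge-disjoint paths, each joining two distinct terminals and having no terminal in its interior, with the following property. For every terminal $v$, the number of paths ending at $v$ equals the minimum size of an edge cut separating $v$ from all other terminals.
\end{lemma}

The next lemma builds the immersion. Each branch vertex needs $q$ paths. In the set $P$ below, the vertices of $C$ may have fewer than $q$ neighbors in $P$, while all other vertices have some to spare.

\begin{lemma}\label{lem:route}
Let $G$ be a $q$-edge-connected graph, and let $P$ be a set of $q+1+\rho$ vertices, where $0\leq\rho\leq q/40$. Suppose that $\out_P(v)\leq q/10$ for all $v\in P$, and that all but at most $3\rho$ vertices of $P$ are adjacent to every other vertex of $P$. Suppose also that there are a nonempty set $C\subseteq P$ with $|C|\leq 2\rho+1$ and an integer $0\leq\delta\leq\rho$ such that
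\begin{itemize}
\item[(i)] $d_P(v)\geq q-\min\{\delta,\out_P(v)/2\}$ for every $v\in C$;
\item[(ii)] $d_P(u)\geq q+\delta$ for every $u\in P\setminus C$.
\end{itemize}
Then $G$ contains a weak immersion of $K_{q+1}$.
\end{lemma}

\begin{proof}
If $\rho=0$, then $P$ is a clique. So assume that $\rho\geq1$, and hence $q\geq 40$. For $v\in C$, put $f(v)=\max\{0,q-d_P(v)\}$. By (i), we have $f(v)\leq\delta$ and $2f(v)\leq\out_P(v)$.

\medskip
\noindent\textbf{Step 1: Paths through the rest of the graph.}
Form a multigraph $N$ from $G$ by deleting all edges inside $P$, adding a new vertex $z$, and joining $z$ to each vertex of $P\setminus C$ by $\delta$ parallel edges. Double every edge of $N$, and apply Lemma~\ref{lemLC} with terminal set $C\cup\{z\}$. We claim that every $v\in C$ is an end of at least $4f(v)$ of the resulting paths, or is joined to $z$ by at least $2f(v)$ of them.

Let $X$ be the side containing $v$ of a minimum cut separating $v$ from the other terminals. The number of paths from $v$ equals the size of this cut, so every edge of the cut lies on one of them. If $X$ contains a vertex $u\in P\setminus C$, then the $2\delta$ edges between $u$ and $z$ belong to the cut. In this case, $2\delta\geq 2f(v)$ of the paths from $v$ end at $z$. Otherwise, $X=\{v\}\cup R$, where $R\subseteq V(G)\setminus P$. If $R$ is empty, then exactly $\out_P(v)$ edges of $N$ leave $X$. If $R$ is nonempty, then at least $q$ edges of $G$ leave $R$. All of them belong to $N$, and at most $q/10$ of them end at $v$, so at least $9q/10\geq \out_P(v)$ edges of $N$ leave $X$. Either way, the doubled cut has at least $2\,\out_P(v)\geq4f(v)$ edges. This proves the claim.

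Consider the multigraph on $C$ with one edge for each path having both ends in $C$. Take a maximum cut $C=C'\cup C''$ of this multigraph, with $|C'|\leq|C''|$. Then $|C'|\leq\rho$, and at least half of the edges at each vertex of $C''$ go to $C'$. By the claim, each $v\in C''$ is joined to $C'\cup\{z\}$ by at least $2f(v)$ paths. Since each edge of $N$ is used at most twice, every vertex set $X$ disjoint from $C'\cup\{z\}$ is left by at least $\sum_{v\in X\cap C''}f(v)$ edges of $N$. By Menger's theorem, $N$ contains edge-disjoint paths ending in $C'\cup\{z\}$, exactly $f(v)$ of which start at $v$, for each $v\in C''$.

Delete the last edge from each path that ends at $z$. We obtain edge-disjoint paths in $G$, which we call \emph{outer paths}. They use no edge inside $P$, they end in $C'\cup(P\setminus C)$, and at most $\delta$ of them end at any one vertex of $P\setminus C$. Their total number is at most $|C|\delta\leq(2\rho+1)\rho$.

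\medskip
\noindent\textbf{Step 2: Trails to the non-branch vertices.}
Choose $W$ with $C'\subseteq W\subseteq P$ and $|W|=\rho$. The $q+1$ vertices of $T=P\setminus W$ will be the branch vertices. Discard the outer paths that start in $W$. For $x\in T$, let $m(x)=q-d_T(x)$ be the number of other branch vertices not adjacent to $x$. Let $A$ be the set of vertices of $T$ that are adjacent to every other vertex of $P$. Then $|T\setminus A|\leq3\rho$, and $m(x)=0$ for $x\in A$.

We construct edge-disjoint trails ending in $W$, with $m(x)$ of them starting at each $x\in T$. By (ii), every $u\in T\setminus C$ has at least $m(u)+\delta$ neighbors in $W$. We use $m(u)$ of its edges to $W$ as the trails starting at $u$. We use the remaining ones to extend to $W$ the at most $\delta$ outer paths that end at $u$.

For $u\in A$, we choose these extensions in a balanced way. We go through the vertices of $A$ in turn, and hand out the vertices of $W$ in cyclic order to the outer paths ending at them. As $\delta\leq|W|$, no edge is used twice. Moreover, each vertex of $W$ is handed out at most $2\rho+1$ times.

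Now every outer path has become a trail ending in $W$. For $v\in T\cap C$, we have $d_W(v)+f(v)\geq m(v)$. Hence, the edges from $v$ to $W$ and the $f(v)$ trails just constructed provide the $m(v)$ trails required at $v$. We discard any surplus.

None of the trails uses an edge inside $T$. The last edge of a trail ending at $w\in W$ comes from $T\setminus A$, from $A$, or from outside $P$. Therefore, at most
\[3\rho+(2\rho+1)+q/10=5\rho+1+q/10\]
trails end at $w$.

\medskip
\noindent\textbf{Step 3: Joining the trails.}
Adjacent branch vertices are joined by their edge. To each nonadjacent pair $x,y\in T$, assign one trail from $x$ and one from $y$, using every trail once. Suppose that these two trails end at $w$ and $w'$. If $w=w'$, we concatenate them. Otherwise, we connect them by a path $w,a,w'$, where $a\in A$ and neither $aw$ nor $aw'$ has been used so far.

Such a vertex $a$ can always be found. Indeed, at each of $w$ and $w'$, at most $2\rho+1$ edges to $A$ were used in Step 2, and at most $5\rho+1+q/10$ are used for other connections. The number of excluded vertices is thus at most
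\[14\rho+4+q/5<q+1-3\rho\leq|A|.\]
We have joined all pairs of branch vertices by edge-disjoint trails. Each trail contains a path with the same ends, which completes the proof.
\end{proof}

Call a set $D$ of vertices an \emph{almost-clique} if $|D|\leq1.001q$ and $\out_D(v)\leq q/40$ for every $v\in D$. An almost-clique $D$ is \emph{tame} if it can be partitioned into at most $q$ independent sets, each of which sends at most $q/4$ edges to $V(G)\setminus D$.

\begin{lemma}\label{lem:tame}
If a $q$-edge-connected graph $G$ has an almost-clique that is not tame, then $G$ contains a weak immersion of $K_{q+1}$.
\end{lemma}

\begin{proof}
Let $D$ be such an almost-clique, and take a maximal matching in the complement of $G[D]$. It has fewer than $|D|-q$ edges, as otherwise its pairs and the remaining singletons would show that $D$ is tame. Let $U$ be the vertex set of the matching. Then $|U|\leq0.002q$, and $D\setminus U$ is a clique. For each integer $j\geq0$, put
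\[U_j=\{u\in U:2^j\leq\out_D(u)<2^{j+1}\},\qquad r_j=\max\left\{2,\left\lceil2^{1-j}|U_j|\right\rceil\right\}.\]
Call a subset of $D$ \emph{light} if it is independent and has at most $r_j$ vertices in $U_j$, for every $j$. Subsets of light sets are light, and so are all singletons and all nonadjacent pairs.

A light set has at most one vertex outside $U$, and $U_j$ is empty unless $2^j\leq q/40$. Hence, the number of edges that a light set sends out of $D$ is at most
\[\frac q{40}+\sum_{j:\,U_j\neq\emptyset}2^{j+1}r_j\leq\frac q{40}+\sum_{j:\,U_j\neq\emptyset}\left(2^{j+2}+4|U_j|\right)\leq\frac{9q}{40}+4|U|\leq\frac q4.\]
Let $\kappa(X)$ be the least number of light sets that partition $X$. Since $D$ is not tame, $\kappa(D)>q$. Choose a minimal set $P\subseteq D$ with $\kappa(P)>q$. Then $\kappa(P)=q+1$, and deleting any vertex of $P$ decreases $\kappa$. We will verify the assumptions of Lemma~\ref{lem:route} for $P$ and $\rho=|P|-q-1$. Clearly, $0\leq\rho\leq0.001q$, and for $v\in P$ we have
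\[\out_D(v)\leq\out_P(v)\leq q/40+0.001q\leq q/10.\]

Let $C_1,\ldots,C_t$ be the vertex sets of the components of the complement of $G[P]$. Put $k_i=\kappa(C_i)$ and $\rho_i=|C_i|-k_i$. Each light subset of $P$ lies in a single $C_i$. Therefore, $\sum_i k_i=q+1$, $\sum_i\rho_i=\rho$, and deleting any vertex of $C_i$ decreases $\kappa(C_i)$. By Lemma~\ref{lemGa},
\begin{equation}\label{gallai}
k_i-1\leq\rho_i,\qquad\mbox{that is,}\qquad|C_i|\leq2\rho_i+1.
\end{equation}
In particular, $|C_i|\leq3\rho_i$ whenever $|C_i|>1$. So all but at most $3\rho$ vertices of $P$ are adjacent to every other vertex of $P$.

Fix $v\in C_i$, and partition $C_i\setminus\{v\}$ into $k_i-1$ light sets. Let $h(v)$ be the number of these sets that contain no neighbor of $v$. None of them remains light when $v$ is added. Thus, if $h(v)>0$, then $v\in U_j$ for some $j$, and each of these $h(v)$ sets has $r_j$ vertices in $U_j$. This gives $h(v)\leq|U_j|/r_j\leq2^{j-1}\leq\out_D(v)/2$. Together with (\ref{gallai}), we obtain in all cases that
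\begin{equation}\label{hbound}
h(v)\leq\min\{\rho_i,\out_P(v)/2\}.
\end{equation}
The vertex $v$ is adjacent to all of $P\setminus C_i$ and to at least $k_i-1-h(v)$ vertices of $C_i$. Hence,
\begin{equation}\label{degree}
d_P(v)\geq q+(\rho-\rho_i)-h(v).
\end{equation}

We may assume that $\rho_1$ is the largest of the $\rho_i$. Set
\[C=C_1,\qquad\rho'=\rho-\rho_1,\qquad\delta=\max\{0,\rho_1-\rho'\}.\]
Then $|C|\leq2\rho+1$ by (\ref{gallai}). For $v\in C$, inequalities (\ref{hbound}) and (\ref{degree}) give
\[q-d_P(v)\leq h(v)-\rho'\leq\min\{\delta,\out_P(v)/2\},\]
which is condition (i). For $u\in C_i$ with $i\neq1$, they give $d_P(u)\geq q+\rho_1+\rho'-2\rho_i$. As $\rho_i\leq\min\{\rho_1,\rho'\}$, this is at least $q+\delta$, which is condition (ii). Lemma~\ref{lem:route} now provides the immersion.
\end{proof}

It remains to deal with graphs in which every almost-clique is tame. This is done by the following lemma, which we prove in Section~\ref{sec3}.

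\begin{lemma}\label{lem:color}
There are absolute constants $c_0>0$ and $q_0\geq 1$ such that the following holds for $q\geq q_0$. If all degrees of a graph $G$ lie between $q$ and $(1+c_0)q$, and every almost-clique of $G$ is tame, then $G$ is $q$-colorable.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
Let $c=\min\{c_0,1/q_0\}$. We may assume that $k\geq2$. By passing to a subgraph, we may also assume that $G$ is $k$-critical, that is, $\chi(G)=k$ and every proper subgraph of $G$ is $q$-colorable. By a theorem of Dirac \cite{Di}, $G$ is then $q$-edge-connected. In particular, all of its degrees are at least $q$.

If $q<q_0$, then the maximum degree is at most $(1+c)q<q+1$. By Brooks' theorem, either $G=K_k$, or $k=3$ and $G$ is an odd cycle. In both cases, $G$ contains a weak immersion of $K_k$. If $q\geq q_0$, then Lemma~\ref{lem:color} shows that some almost-clique of $G$ is not tame, and we are done by Lemma~\ref{lem:tame}.
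\end{proof}

Lemmas~\ref{lem:route} and~\ref{lem:tame} place no upper bound on the degrees outside the almost-clique. The assumption on the maximum degree of $G$ is needed only for the coloring argument, to which we now turn.

\section{Proof of Lemma \ref{lem:color}}\label{sec3}

We follow the approach of Reed \cite{R98} and Molloy and Reed \cite{MR,MR14}. The graph is split into dense sets and sparse vertices, color classes of the dense sets are contracted, and a random partial coloring creates repeated colors around every sparse vertex. To color the dense sets, we use two theorems of Haxell. Results of this kind were applied to graphs with large cliques by King \cite{Ki} and Rabern \cite{Ra}.

\begin{lemma}\label{haxell}
Let $F$ be a graph of maximum degree at most $d$, whose vertex set is partitioned into nonempty parts.

(i) (\cite{H01}) If every part has at least $2d$ vertices, then $F$ has an independent set meeting every part.

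(ii) (\cite{H04}) If every part has exactly $s\geq3d$ vertices, then $F$ has a proper $s$-coloring in which every part receives all $s$ colors.
\end{lemma}

We also use two standard probabilistic facts (see \cite{AlSp}).

\begin{lemma}\label{prob}
(i) (Chernoff's bound) A binomial random variable with mean $\mu$ is at most $\mu/2$ with probability at most $e^{-\mu/8}$.

(ii) (Lov\'asz local lemma) Suppose that each of finitely many events has probability at most $p$ and is mutually independent of all but at most $d$ of the others. If $ep(d+1)\leq1$, then with positive probability none of the events occurs.
\end{lemma}

Fix the constants
\[\varepsilon=10^{-12},\qquad\sigma=\varepsilon^2/10^6,\qquad c_0=\sigma^2/10^5.\]
Let $q$ be sufficiently large, and let $G$ be as in Lemma~\ref{lem:color}. We start with a version of the usual decomposition.

\begin{proposition}\label{decomp}
There is a partition $V(G)=S\cup D_1\cup\cdots\cup D_m$ with the following properties.
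\begin{itemize}
\item[(i)] $|D_i|\leq(1+2\varepsilon)q$. Every vertex of $D_i$ has at most $q/40$ neighbors outside $D_i$, and all but at most $2\varepsilon q$ of them have at most $2\varepsilon q$ such neighbors.
\item[(ii)] At most $2\varepsilon q^2$ edges leave $D_i$, and every vertex outside $D_i$ has at most $0.99q$ neighbors in $D_i$.
\item[(iii)] Every vertex of $S$ has at least $\varepsilon^2q^2/8$ nonadjacent pairs of neighbors.
\end{itemize}
\end{proposition}

\begin{proof}
Call a nonempty set $Q$ a \emph{core} if $|Q|\leq(1+c_0)q+1$ and $d_Q(v)\geq(1-\varepsilon)q$ for all $v\in Q$. Take a maximal family $Q_1,\ldots,Q_m$ of disjoint cores. Let $D_i$ consist of $Q_i$ and all vertices with at least $0.98q$ neighbors in $Q_i$. The degree bound shows that the sets $D_i$ are disjoint. Let $S$ be the set of remaining vertices.

Each vertex of $Q_i$ has at most $(\varepsilon+c_0)q$ neighbors outside $Q_i$, so at most $1.1\varepsilon q^2$ edges leave $Q_i$. It follows that $|D_i\setminus Q_i|\leq1.2\varepsilon q$. Each vertex of $D_i\setminus Q_i$ has at most $(0.02+c_0)q\leq q/40$ neighbors outside $Q_i$. These observations imply (i) and (ii).

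Suppose that $v$ has fewer than $\varepsilon^2q^2/8$ nonadjacent pairs of neighbors. Then at most $\varepsilon q/2$ of its neighbors lie in more than $\varepsilon q/2$ of these pairs. The other neighbors, together with $v$, form a core $Q$. By maximality, $Q$ shares a vertex $u$ with some $Q_i$. Counting the neighbors of $u$, we find that $|Q\cap Q_i|\geq(1-2\varepsilon-c_0)q$. Hence, $v$ has at least $0.98q$ neighbors in $Q_i$, and $v\notin S$. This proves (iii).
\end{proof}

Each $D_i$ is an almost-clique, so it is tame. Fix a partition of $D_i$ that shows this. By splitting parts, we may assume that there are exactly $\min\{|D_i|,q\}$ of them. Then at most $2\varepsilon q$ parts have more than one vertex.

Construct a graph $H$ from $G$ as follows. For every $i$, contract each part of $D_i$ to a single vertex, merging parallel edges. Then add new vertices, if necessary, and new edges, so that the contracted and the new vertices form a clique $B_i$ of size exactly $q$. A proper $q$-coloring of $H$ induces one of $G$, so it is enough to color $H$.

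From now on, neighborhoods refer to $H$ unless stated otherwise. Let $d_i(x)$ be the number of neighbors of $x$ in $B_i$ if $x\notin B_i$, and put $d_i(x)=0$ if $x\in B_i$. Call a vertex of $B_i$ \emph{typical} if it has at most $2\varepsilon q$ neighbors outside $B_i$. By tameness and Proposition~\ref{decomp}, the following hold.
\begin{itemize}
\item[(H1)] Every vertex of $B_i$ has at most $q/4$ neighbors outside $B_i$, and all but at most $4\varepsilon q$ vertices of $B_i$ are typical.
\item[(H2)] $\sum_xd_i(x)\leq2\varepsilon q^2$, and $d_i(x)\leq0.99q$ for every $x$.
\item[(H3)] The vertices of $S$ have degree at most $(1+c_0)q$, and $H$ has maximum degree at most $5q/4$. Moreover, $H[S]=G[S]$.
\end{itemize}

Let $S^*$ be the set of vertices of $S$ whose degree in $H$ is at least $q$. These are the vertices around which we must repeat colors. In doing so, we must not let a single color class dominate one of the cliques $B_i$. Call a vertex $x$ \emph{heavy for $B_i$} if $d_i(x)\geq0.002q$. Two distinct vertices form a \emph{good pair} if they are nonadjacent and there is no $i$ such that both are heavy for $B_i$. By (H2), every good pair $x,y$ satisfies
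\begin{equation}\label{goodpair}
d_i(x)+d_i(y)\leq0.992q\qquad\mbox{for all }i.
\end{equation}

\begin{proposition}\label{pairs}
For every $v\in S^*$, the neighborhood $N(v)$ contains at least $\sigma q^2$ good pairs.
\end{proposition}

\begin{proof}
We distinguish two cases.

\medskip
\noindent\textbf{Case 1:} $d_i(v)\geq q/2000$ for some $i$. Then $v$ has at least $q/4000$ typical neighbors in $B_i$. By (H2), it also has at least $q/100$ neighbors outside $B_i$. A typical vertex of $B_i$ is not heavy for any clique, and it is nonadjacent to at least $q/200$ of the latter neighbors. This gives at least $q^2/(8\cdot10^5)\geq\sigma q^2$ good pairs.

\medskip
\noindent\textbf{Case 2:} $d_i(v)<q/2000$ for every $i$. Call $x\in N(v)$ \emph{special} if it belongs to some $B_i$ or is heavy for some $B_i$. We claim that every special vertex $x$ is nonadjacent to at least $q/1000$ other vertices of $N(v)$. If $x\in B_i$, then it has at most $q/2000+q/4$ neighbors in $N(v)$, and the claim follows. If $x\in S$ is heavy for $B_i$, then at least $0.0015q$ of its at most $(1+c_0)q$ neighbors lie outside $N(v)$, and the claim follows again.

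By (H3), $x$ is heavy for at most $625$ cliques. By (H2), at most $1000\varepsilon q$ vertices are heavy for each of them. As $625000\varepsilon<1/2000$, every special vertex lies in at least $q/2000$ good pairs within $N(v)$. If there are at least $\varepsilon^2q/100$ special vertices, then we obtain at least $\varepsilon^2q^2/(4\cdot10^5)\geq\sigma q^2$ good pairs.

Otherwise, the set $N_0$ of vertices of $N(v)$ that are not special has size at least $q-\varepsilon^2q/100$. It is contained in $S\cap N_G(v)$, so $|N_G(v)\setminus N_0|\leq\varepsilon^2q/50$. Each vertex of $N_G(v)$ lies in at most $2q$ pairs within $N_G(v)$. Thus, by Proposition~\ref{decomp}(iii), the set $N_0$ contains at least $(1/8-1/25)\varepsilon^2q^2\geq\sigma q^2$ nonadjacent pairs. All of them are good.
\end{proof}

Put $r=\lfloor\sigma q/100\rfloor$. The next proposition supplies the first $r$ color classes.

\begin{proposition}\label{random}
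There are independent sets $I_1,\ldots,I_r$ in $H$, not necessarily disjoint, such that
\begin{itemize}
\item[(i)] $\sum_{x\in I_j}d_i(x)\leq0.995q$ for all $i$ and $j$;
\item[(ii)] for every $v\in S^*$, we have
\[\left|N(v)\cap(I_1\cup\cdots\cup I_r)\right|-\left|\{j:N(v)\cap I_j\neq\emptyset\}\right|\geq c_0q+1.\]
\end{itemize}
\end{proposition}

\begin{proof}
Choose random sets $R_1,\ldots,R_r$ by putting each vertex of $H$ into each of them independently, with probability $p=1/(10q)$. Let $I_j$ consist of the vertices $x\in R_j$ that have no neighbor in $R_j$ and satisfy
\begin{equation}\label{keep}
\sum_{u\in R_j:\ d_i(u)\leq d_i(x)}d_i(u)\leq0.995q\qquad\mbox{for every $i$ with $d_i(x)>0$.}
\end{equation}
Each $I_j$ is independent. Property (i) always holds, as we see by applying (\ref{keep}) to a vertex $x\in I_j$ for which $d_i(x)$ is largest.

Fix $v\in S^*$, an index $j$, and a good pair $x,y\in N(v)$. Condition on the event that $x,y\in R_j$. By (H3), the probability that $R_j$ contains another vertex of $N(v)\cup N(x)\cup N(y)$ is at most $3(5q/4)p=3/8$. By (\ref{goodpair}), if $x$ violates (\ref{keep}) for some $i$, then the random variable
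\[Z_i=\sum_{u\in R_j\setminus\{x,y\}:\ d_i(u)\leq d_i(x)}d_i(u)\]
exceeds $0.003q$. By (H2), the mean of $Z_i$ is at most $\varepsilon q/5$, and its variance is at most $d_i(x)\varepsilon q/5$. Chebyshev's inequality gives
\[\mathbb P(Z_i>0.003q)\leq\frac{d_i(x)\varepsilon q/5}{(0.002q)^2}=5\cdot10^4\varepsilon\cdot\frac{d_i(x)}q.\]
Since $\sum_id_i(x)\leq5q/4$, the vertex $x$ violates (\ref{keep}) with probability at most $10^5\varepsilon$. The same is true for $y$.

Removing the conditioning, we conclude that with probability at least $p^2/2$ we have both $R_j\cap N(v)=\{x,y\}$ and $x,y\in I_j$. For different good pairs, these events are disjoint. By Proposition~\ref{pairs},
\[\mathbb P\left(|I_j\cap N(v)|\geq2\right)\geq\sigma q^2p^2/2=\sigma/200.\]
Let $X_v$ be the number of indices $j$ with $|I_j\cap N(v)|\geq2$. The sets $I_j$ are independent and identically distributed, so Lemma~\ref{prob}(i) yields
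\begin{equation}\label{xbound}
\mathbb P(X_v\leq\sigma r/400)\leq e^{-\sigma r/1600}.
\end{equation}

Next, we bound the overlaps. Let $m_u$ be the number of sets $R_j$ that contain $u$, and put $Y_v=\sum_{u\in N(v)}\max\{m_u-1,0\}$. The variables $m_u$ are independent and binomial, and
\[\mathbb E\left[2^{\max\{m_u-1,0\}}\right]=\frac{(1-p)^r+(1+p)^r}2\leq\cosh(rp)\leq e^{(rp)^2/2}.\]
As $|N(v)|\leq2q$, it follows that $\mathbb E[2^{Y_v}]\leq e^{r^2/(100q)}\leq e^{\sigma r/10^4}$. By Markov's inequality,
\begin{equation}\label{ybound}
\mathbb P(Y_v\geq\sigma r/800)\leq e^{\sigma r/10^4}2^{-\sigma r/800}\leq e^{-\sigma r/1600}.
\end{equation}

The variables $X_v$ and $Y_v$ are determined by the random choices at vertices within distance $4$ of $v$. Therefore, the event that $X_v\leq\sigma r/400$ or $Y_v\geq\sigma r/800$ is mutually independent of all but at most $(2q)^9$ of the corresponding events for other vertices. By (\ref{xbound}) and (\ref{ybound}), its probability is exponentially small in $q$. By Lemma~\ref{prob}(ii), we can choose the sets $R_j$ so that none of these events occurs. For every $v\in S^*$, the left-hand side of (ii) is then at least
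\[\sum_{j=1}^r\max\{|I_j\cap N(v)|-1,0\}-Y_v\geq X_v-Y_v\geq\frac{\sigma r}{800}\geq c_0q+1.\qedhere\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:color}]
Take the sets $I_1,\ldots,I_r$ from Proposition~\ref{random}. Give each vertex in their union the least color $j$ for which it belongs to $I_j$. This is a proper partial coloring of $H$. By Proposition~\ref{random}(ii), for every $v\in S^*$, the number of colored neighbors of $v$ exceeds the number of distinct colors on them by at least $c_0q+1$. This remains true when further vertices are colored. We complete the coloring in three stages.

First, for $j=1,\ldots,r$ in turn, we make color $j$ appear in every clique $B_i$. For each $B_i$ that misses this color, let $B_i'$ be the set of its uncolored typical vertices that have no neighbor of color $j$. At this moment, all vertices of color $j$ belong to $I_j$, and at most $r$ vertices of $B_i$ are colored. By Proposition~\ref{random}(i) and (H1),
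\[|B_i'|\geq q-0.995q-r-4\varepsilon q\geq4\varepsilon q.\]
The edges between different sets $B_i'$ form a graph of maximum degree at most $2\varepsilon q$. By Lemma~\ref{haxell}(i), we can pick one vertex from each $B_i'$ so that the picked vertices are pairwise nonadjacent. We give them color $j$.

Second, each $B_i$ now has exactly $q-r\geq3q/4$ uncolored vertices. By (H1), the edges between different cliques form a graph of maximum degree at most $q/4$. By Lemma~\ref{haxell}(ii), we can properly color all remaining vertices of the cliques with the colors $r+1,\ldots,q$, none of which has been used before.

Finally, we color the remaining vertices of $S$ one at a time. A vertex of $S\setminus S^*$ has fewer than $q$ neighbors. A vertex of $S^*$ sees at most $(1+c_0)q-(c_0q+1)=q-1$ colors on its neighbors. In both cases, a color is available. Thus, $H$ is $q$-colorable, and so is $G$.
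\end{proof}

\end{document}
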